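\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\EEE}{\mathbb{E}}
\newcommand{\PPP}{\mathbb{P}}
\newcommand{\RRR}{\mathbb{R}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\wth}{\mathfrak{h}}
\newcommand{\rar}{\rightarrow}
\newcommand{\pf}{\noindent\textbf{Proof}: }
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{fact}{Fact}

\begin{document}
\title{A short proof of the uniform in bandwidth \\ law of the logarithm for kernel estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Varron and Van Keilegom identified the exact almost sure rate of a class of kernel estimators, uniformly in the bandwidth, in a VC class of functions and in a point of a compact set $H$. We give a short proof of their theorem. The outer bound follows from one application of Bousquet's inequality to each cell of the size of the bandwidth, with no finite net and no oscillation estimate. The inner bound, which they quoted from Einmahl and Mason, follows from the central limit theorem for Poisson sums. The statement needs a mild condition on $H$, which is missing from the original and which holds whenever $H$ is the closure of its interior. We prove the theorem under the necessary and sufficient condition.
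\end{abstract}

\noindent{\large Key Words:} Kernel smoothing, law of the logarithm, uniformity in the bandwidth, concentration inequalities, Poissonisation.

\section{Introduction and statement of the main results}

Let $X_i=(Y_i,Z_i)$, $i\ge1$, be independent copies of a vector $(Y,Z)$ in $\RRR^{d'}\times\RRR^d$ with law $P$. Write $Pf:=\int f\,dP$ and $T_n(f):=\sum_{i=1}^n(f(X_i)-Pf)$. The random error of many kernel estimators is governed by
\[
W_n(g,h,z):=f_Z(z)^{-1/2}\,T_n\Big((y,x)\mapsto\big(\langle c_g(z),g(y)\rangle+d_g(z)\big)K\Big(\frac{x-z}{h}\Big)\Big).
\]
Here $f_Z$ is the density of $Z$, $K$ is a kernel, and $h>0$ is a bandwidth. The point $z$ lies in a compact set $H\subset\RRR^d$, and $g$ lies in a class $\GG$ of Borel maps from $\RRR^{d'}$ to $\RRR^k$. The weights $c_g$ and $d_g$ take values in $\RRR^k$ and $\RRR$.

Exact rates for such sums go back to Stute (1982) for density estimation. Einmahl and Mason (2000) obtained them for $W_n$ along one bandwidth sequence, over compact intervals; see also Gin\'e and Guillou (2002) and Mason (2004). Einmahl and Mason (2005) allowed $h$ to range over an interval, with a non-explicit constant. The main theorem of Varron and Van Keilegom (2012, Theorem 2) gives the exact constant uniformly in $h$, and related laws are due to Varron (2008) and Maillot and Viallon (2007). More recently, Portier (2026) found elementary bounds for density estimators that are uniform in $h$, though not with the exact constant.

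Our purpose is to simplify the proof of the theorem of Varron and Van Keilegom. Their result is recalled in Section \ref{old}. The version proved here is Theorem \ref{T1}, whose proof occupies Section \ref{PT1}. Section \ref{PT2} shows that the condition we place on $H$ cannot be weakened.

\subsection{A result of Varron and Van Keilegom}\label{old}

The assumptions involve open sets $O,O'$ with $H\subset O\subset O'$ and an exponent $p\in(2,\infty]$.
\begin{description}
\item[$(Hf)$] $(Y,Z)$ has a density $f_{Y,Z}(y,z)$ which is continuous in $z\in O'$. On $O'$, the marginal $f_Z(z)=\int f_{Y,Z}(y,z)dy$ is continuous and lies between two positive constants. The law of $Y$ given $Z=z$ is the one with density $f_{Y,Z}(\cdot,z)/f_Z(z)$.
\item[$(HG)$] For $l=1,\ldots,k$, the $l$-th coordinates of the members of $\GG$ form a VC subgraph class $\GG_l$. It is pointwise separable: each member is a pointwise limit of a sequence from a fixed countable subclass. It has a finite measurable envelope $G_l$, whose $L^p$ norm given $Z=z$ is bounded over $z\in O$.
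\item[$(H\mathcal C)$] The families $(c_g)_{g\in\GG}$ and $(d_g)_{g\in\GG}$ are uniformly bounded and uniformly equicontinuous on $O$.
\item[$(HK)$] $K$ is a Borel function of bounded variation, vanishes outside $[-1/2,1/2]^d$ and has integral $1$. The functions $K((\cdot-z)/h)$, $z\in\RRR^d$, $h>0$, form a VC subgraph class.
\end{description}
A bandwidth sequence $(h_n)$ is said to satisfy $(HV)$ if
\[
h_n\downarrow0,\qquad nh_n^d\uparrow\infty,\qquad \frac{\log(1/h_n)}{\log\log n}\rar\infty,\qquad h_n^d\Big(\frac{n}{\log(1/h_n)}\Big)^{1-2/p}\rar\infty .
\]
Given two such sequences $h_n\le\wth_n$, put
\[
\Lambda_n:=\sup_{g\in\GG,\;z\in H,\;h_n\le h\le\wth_n}\frac{|W_n(g,h,z)|}{\sqrt{2nh^d\log(h^{-d})}}.
\]
Put also $\|K\|_2^2:=\int K^2$ and
\[
\Delta(g,z):=\EEE\Big(\big(\langle c_g(z),g(Y)\rangle+d_g(z)\big)^2\,\Big|\,Z=z\Big)^{1/2},\qquad \Delta(\GG):=\sup_{g\in\GG,\;z\in H}\Delta(g,z).
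\]
Varron and Van Keilegom state that, if $h_n=o(\wth_n)$ and $H$ has nonempty interior, then
\begin{equation}\label{law}
\lim_{n\rar\infty}\Lambda_n=\Delta(\GG)\|K\|_2\qquad\text{almost surely.}
\end{equation}
Their outer bound follows the scheme of Einmahl and Mason (2000). After a truncation lemma adapted from that paper, they replace $\GG$, $H$ and $[h_n,\wth_n]$ by fine finite nets, on which Bernstein's inequality produces the constant. They then control the oscillations between net points by means of three further imported results, the last of which rests on Talagrand's inequality and an entropy bound. For the inner bound they quote the theorem of Einmahl and Mason.

\subsection{The statement proved here}

A nonempty interior does not suffice for (\ref{law}), because $\Delta(g,z)$ may be large only at an isolated point of $H$ (see Remark \ref{cex}). The following condition excludes this. Let
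\[
H_s:=\{z\in H:\ \Delta(g,z)>s\text{ for some }g\in\GG\},
\]
and let $J(s,h)$ be the largest number of points of $H_s$ at mutual distances greater than $h$. Distances are taken in the maximum norm.
\begin{description}
\item[$(HH)$] For each $s\in(0,\Delta(\GG))$ and $\beta\in(0,1)$, and for all large $n$, some $h\in[h_n,\wth_n]$ satisfies $J(s,h)\ge h^{-d\beta}$.
\end{description}

\begin{theo}\label{T1}
Assume $(Hf)$, $(HG)$, $(H\mathcal C)$ and $(HK)$, and let $h_n\le\wth_n$ both satisfy $(HV)$. Then $\limsup_n\Lambda_n\le\Delta(\GG)\|K\|_2$ almost surely. If $H$ is the closure of its interior, or more generally if $(HH)$ holds, then (\ref{law}) holds.
\end{theo}

\begin{theo}\label{T2}
Under the same assumptions, if $(HH)$ fails then $\liminf_n\Lambda_n<\Delta(\GG)\|K\|_2$ almost surely.
\end{theo}
Theorem \ref{T1} therefore establishes (\ref{law}) in every case in which it is true.

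\begin{rem}\label{cex}\rm
Take $d=d'=k=1$, $(Y,Z)$ standard Gaussian, $H=[0,1]\cup\{2\}$, and $O,O'$ bounded. Let $K=1_{[-1/2,1/2]}$, $\GG=\{0\}$, $c_0=0$, $d_0(z)=\max(z-1,0)$, $h_n=n^{-1/2}$ and $\wth_n=n^{-1/3}$. All the original assumptions hold and $\Delta(\GG)\|K\|_2=1$. However, $J(s,h)=1$ for $0<s<1$, so (\ref{law}) fails. In fact $\Lambda_n\rar0$ almost surely, by (\ref{thin}) below.
\end{rem}

\begin{rem}\rm
We do not need $h_n=o(\wth_n)$, so the case $h_n=\wth_n$ of Einmahl and Mason is reproved along the way. The monotonicity in $(HV)$ is never used. Bounded variation enters only through $\kappa:=\sup|K|<\infty$, and $(H\mathcal C)$ only through uniform boundedness and the continuity of each weight.
\end{rem}

\subsection{The method and its origins}

Divide by $h^{d/2}$, confine $z$ to one cube of side about $h$, and let $h$ vary by a bounded factor. The resulting class of functions has an envelope that is bounded in $L^2(P)$. Its supremum thus has mean $O(\sqrt n)$, which is negligible at the scale $\sqrt{n\log(h^{-d})}$. By Bousquet's inequality, this supremum has to first order the same Gaussian tail as a single sum. A union bound over the $h^{-d}$ cubes then gives the exact constant, and no nets or oscillations appear. The same cubes make truncation easy, since each of them contains at most one large observation.

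The ingredients have precedents. Einmahl and Li (2008) drew exact almost sure constants from a sharp form of Talagrand's inequality, for the law of the iterated logarithm in Banach spaces. Moment bounds with local envelopes are used by Gin\'e and Koltchinskii (2006), and by Dony and Einmahl (2009) for kernel estimators at a fixed point. Geometric blocks in $n$ and $h$ are as in Einmahl and Mason (2005), and counting large terms is a familiar device for trimmed sums. In the inner bound, Poissonisation over disjoint windows comes from Deheuvels and Mason (1992) and Einmahl and Mason (2000). Deriving a tail bound from the central limit theorem on blocks is an idea of de Acosta (1983). Our contribution is the way these are combined, together with the condition $(HH)$.

\section{Proof of Theorem \ref{T1}}\label{PT1}

Throughout, $n$ is large, and $C$ denotes constants that do not depend on $n,g,h,z$ or on the cells introduced below.

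\subsection{Preliminaries}

Write $\|T_n\|_\FF:=\sup_{f\in\FF}|T_n(f)|$. A class $\FF$ with envelope $F$ is of \emph{VC type} $(A,v)$ if, for each $\epsilon\in(0,1]$ and each finitely supported probability $\mu$, it is covered by at most $(A/\epsilon)^v$ closed balls of $L^2(\mu)$ with radius $\epsilon\|F\|_{L^2(\mu)}$. We rely on two textbook results.

\begin{fact}[van der Vaart and Wellner, 1996, Theorems 2.6.7 and 2.14.1]\label{F1}
A VC subgraph class is of VC type for any finite measurable envelope. A countable class of VC type $(A,v)$ satisfies $\EEE\|T_N\|_\FF\le D\sqrt{N\,PF^2}$, where $D$ depends only on $(A,v)$.
\end{fact}

\begin{fact}[Bousquet, 2002; in this maximal form, Gin\'e and Nickl, 2016, Theorem 3.3.9]\label{F2}
Let $\FF$ be countable, with $|f|\le b$ and $Pf^2\le\sigma^2$ for all $f\in\FF$. Put $E:=\EEE\|T_N\|_\FF$. Then, for $\lambda>0$,
\[
\PPP\Big(\max_{n\le N}\|T_n\|_\FF>E+\sqrt{2\lambda(N\sigma^2+4bE)}+2b\lambda/3\Big)\le e^{-\lambda}.
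\]
\end{fact}
Since $\sqrt{8\lambda bE}\le E+2b\lambda$, a class to which both facts apply satisfies
\begin{equation}\label{conc}
\PPP\Big(\max_{n\le N}\|T_n\|_\FF>\sigma\sqrt{2N\lambda}+2D\sqrt{N\,PF^2}+3b\lambda\Big)\le e^{-\lambda}.
\end{equation}
Section \ref{meas} checks that (\ref{conc}) remains valid for the uncountable classes used below.

Now define
\[
\varphi_{g,z}(y):=\frac{\langle c_g(z),g(y)\rangle+d_g(z)}{\sqrt{f_Z(z)}},\qquad
\psi_{g,h,z}(y,x):=h^{-d/2}\varphi_{g,z}(y)K\Big(\frac{x-z}{h}\Big),
\]
so that $h^{-d/2}W_n(g,h,z)=T_n(\psi_{g,h,z})$. For a large enough integer $M$, all the $\varphi_{g,z}$ with $g\in\GG$ and $z\in H$ belong to
\[
\Phi:=\Big\{a_0+\sum_{l=1}^ka_lg_l:\ |a_0|,\ldots,|a_k|\le M,\ g_l\in\GG_l\Big\}.
\]
This class has the envelope $G:=M(1+\sum_lG_l)$. By $(HG)$, the $L^p$ norm of $G(Y)$ given $Z=z$ is bounded on $O$ by some $\alpha<\infty$.

The VC type property passes to subclasses, sums and products, with constants depending only on the original ones. For products, use $|f_1f_2-f_1'f_2'|\le|f_1-f_1'|F_2+F_1|f_2-f_2'|$ and the measures proportional to $F_2^2\mu$ and $F_1^2\mu$. Hence
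\[
\Psi:=\Big\{(y,x)\mapsto a\,\varphi(y)K\Big(\frac{x-z}h\Big):\ a\in[0,1],\ \varphi\in\Phi,\ z\in\RRR^d,\ h>0\Big\}
\]
is of VC type with envelope $\kappa G$. For any fixed measurable $w\ge0$, the same is true of $w\Psi$ with envelope $\kappa wG$, and the constants do not depend on $w$.

\begin{lem}\label{var}
Let $r:=\min(p,3)$. As $h\rar0$, uniformly in $g\in\GG$ and $z\in H$,
\[
P\psi_{g,h,z}^2=\Delta^2(g,z)\|K\|_2^2+o(1),\qquad P|\psi_{g,h,z}|^r\le Ch^{d(1-r/2)}.
\]
Moreover, each $\Delta(g,\cdot)$ is continuous on $H$.
\end{lem}
\pf The bound on $P|\psi_{g,h,z}|^r$ follows by conditioning on $Z$. Put $V_{g,z}(x):=\int\varphi_{g,z}^2(y)f_{Y,Z}(y,x)dy$. Then
\[
V_{g,z}(z)=\Delta^2(g,z),\qquad P\psi_{g,h,z}^2=\int K^2(u)V_{g,z}(z+hu)\,du.
\]
For $x,x'\in O$, H\"older's inequality gives
\[
|V_{g,z}(x)-V_{g,z}(x')|\le\int G^2(y)|f_{Y,Z}(y,x)-f_{Y,Z}(y,x')|dy\le C\|f_{Y,Z}(\cdot,x)-f_{Y,Z}(\cdot,x')\|_{L^1}^{1-2/r}.
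\]
By Scheff\'e's lemma, $x\mapsto f_{Y,Z}(\cdot,x)$ is continuous from $O$ to $L^1$. So the $V_{g,z}$ are uniformly equicontinuous on a compact neighbourhood of $H$, which proves the first claim. The last claim follows from this equicontinuity, because $z\mapsto V_{g,z}(x)$ is continuous by dominated convergence. $\Box$

\subsection{Outer bounds}\label{outer}

Fix $\rho>1$ and $\sigma>\Delta(\GG)\|K\|_2$. We show that $\limsup_n\Lambda_n\le\rho\sigma$ almost surely.

\subsubsection{Step 1: cells}

To each $n$ and each $h\in[h_n,\wth_n]$ attach
\[
q:=\lceil\log n/\log\rho\rceil,\qquad N:=\lfloor\rho^q\rfloor,\qquad j:=\lfloor\log(h^{-d})\rfloor,
\]
so that $n\le N\le\rho n$. Let $\II$ be the set of pairs $(q,j)$ obtained in this way. Each $q$ occurs with finitely many $j$. In Steps 1--3, limits are taken as $q\rar\infty$, uniformly in everything else.

Condition $(HV)$ has two consequences. First, $j/\log q\rar\infty$. For each $\eta>0$ we thus have $e^{-\eta j}\le q^{-2}e^{-\eta j/2}$ for all but finitely many pairs, whence
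\begin{equation}\label{sum}
\sum_{(q,j)\in\II}e^{-\eta j}<\infty .
\end{equation}
Second,
\begin{equation}\label{band}
e^{-j}\Big(\frac Nj\Big)^{1-2/p}\ge h^d\Big(\frac n{\log(h^{-d})}\Big)^{1-2/p}\ge h_n^d\Big(\frac n{\log(h_n^{-d})}\Big)^{1-2/p}\rar\infty .
\end{equation}

Given $(q,j)\in\II$, partition $\RRR^d$ by a grid of half-open cubes of side $e^{-j/d}$. Call \emph{cells} the cubes that meet $H$; there are at most $Ce^j$ of them. For a cell $Q$, let $Q^*$ be the closed concentric cube with twice the side. It lies in $O$ for large $q$. Since $h\le e^{-j/d}$, the class
\[
\FF_Q:=\{\psi_{g,h,z}:\ g\in\GG,\ z\in H\cap Q,\ \lfloor\log(h^{-d})\rfloor=j\}
\]
has the envelope $F_Q(y,x):=\kappa e^{(j+1)/2}G(y)1_{Q^*}(x)$. As $\PPP(Z\in Q^*)\le Ce^{-j}$, we obtain the bound on which the proof rests:
\begin{equation}\label{env}
PF_Q^2\le C .
\end{equation}

\subsubsection{Step 2: truncation}

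Put
\[
t:=\alpha(N/j)^{1/p},\qquad B_Q:=\{(y,x):\ G(y)>t,\ x\in Q^*\},\qquad b:=\kappa e^{(j+1)/2}t.
\]
Then $F_Q\le b$ outside $B_Q$. Markov's inequality given $Z$, and (\ref{band}), yield respectively
\begin{equation}\label{small}
N\,P(B_Q)\le Cje^{-j},\qquad bj=o\big(\sqrt{Nj}\big).
\end{equation}
When $p=\infty$ we simply have $P(B_Q)=0$.

\begin{lem}\label{trunc}
Almost surely, $|T_n(\psi1_{B_Q})|=o(\sqrt{Nj})$, uniformly over the cells $Q$, $\psi\in\FF_Q$ and $n\le N$.
\end{lem}
\pf By the Cauchy--Schwarz inequality, (\ref{env}) and (\ref{small}), the centring term is at most
\[
N\sqrt{PF_Q^2\cdot P(B_Q)}\le Ce^{-j/2}\sqrt{Nj}.
\]
The probability that some $B_Q$ contains two of $X_1,\ldots,X_N$ is at most $Ce^j(je^{-j})^2$, which is summable over $\II$ by (\ref{sum}). Hence, almost surely for large $q$, each sum $\sum_{i\le n}(\psi1_{B_Q})(X_i)$ has at most one nonzero term. Since $G(Y)1_O(Z)$ is in $L^p$, the strong law of large numbers gives $\max_{i\le N}G(Y_i)1_O(Z_i)=O(N^{1/p})$ almost surely (this is trivial for $p=\infty$). The single term is therefore $O(e^{j/2}N^{1/p})=O(bj)=o(\sqrt{Nj})$. $\Box$

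\subsubsection{Step 3: end of the proof of the outer bounds}

The class $\FF:=\{\psi1_{B_Q^c}:\psi\in\FF_Q\}$ is contained in $w\Psi$, where $w(y,x):=e^{(j+1)/2}1_{\{G(y)\le t\}}1_{Q^*}(x)$. So it is of VC type with fixed constants, for the envelope $F_Q1_{B_Q^c}\le b$. By Lemma \ref{var}, $P\psi^2<\sigma^2$ on $\FF_Q$ for large $q$. Apply (\ref{conc}) with $\lambda=\rho j$. Outside an event of probability $e^{-\rho j}$,
\[
\max_{n\le N}\|T_n\|_\FF\le\sigma\sqrt{2\rho Nj}+C\sqrt N+3\rho bj=\sigma\sqrt{2\rho Nj}+o\big(\sqrt{Nj}\big),
\]
by (\ref{env}) and (\ref{small}). Over all cells and all pairs in $\II$, these probabilities add up to at most $C\sum_\II e^{-(\rho-1)j}$, which is finite by (\ref{sum}). Now use the Borel--Cantelli lemma and Lemma \ref{trunc}, together with $N\le\rho n$ and $j\le\log(h^{-d})$. Almost surely,
\[
|T_n(\psi_{g,h,z})|\le(\rho\sigma+o(1))\sqrt{2n\log(h^{-d})},
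\]
uniformly in $g\in\GG$, $z\in H$ and $h\in[h_n,\wth_n]$. Letting $\rho\downarrow1$ and $\sigma\downarrow\Delta(\GG)\|K\|_2$ along sequences proves the first assertion of Theorem \ref{T1}. $\Box$

\subsection{Inner bounds}

Suppose first that $H$ is the closure of its interior, and let $s<\Delta(\GG)$. By the continuity in Lemma \ref{var}, $H_s$ contains a cube. Thus $J(s,h)\ge h^{-d}/C$ for small $h$, and $(HH)$ holds.

From now on we assume only $(HH)$, and that $\Delta(\GG)>0$, since otherwise the outer bound already gives (\ref{law}). Fix $0<\tau<\Delta(\GG)\|K\|_2$ and $0<\theta<\beta<1$. Apply $(HH)$ with $\tau/\|K\|_2<s<\Delta(\GG)$. For each large $n$ we get a bandwidth $h\in[h_n,\wth_n]$ and, with $L:=\log(h^{-d})$, at least $e^{\beta L}$ pairs $(g_\ell,z_\ell)$ such that $\Delta(g_\ell,z_\ell)>s$ and the $z_\ell$ are more than $h$ apart. The functions $\psi_\ell:=\psi_{g_\ell,h,z_\ell}$ have disjoint supports, and $P\psi_\ell^2\ge\tau^2$ by Lemma \ref{var}.

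Let $\Pi_\nu$ be a Poisson process with intensity $\nu P$, and put $S_\nu(\psi):=\int\psi\,d\Pi_\nu-\nu P\psi$.

\begin{lem}\label{tail}
There is $c>0$ such that $\PPP\big(S_n(\psi_\ell)>\theta\tau\sqrt{2nL}\big)\ge ce^{-\theta L}$ for all large $n$ and all $\ell$.
\end{lem}
\pf As $\theta<1$, we can fix $u>0$ so large that a standard normal variable exceeds $u$ with probability greater than $c:=e^{-u^2/(2\theta)}$. Put $m:=\lceil2\theta^2L/u^2\rceil$ and $\nu:=n/m$. Then $S_n(\psi_\ell)$ is distributed as a sum of $m$ independent copies of $S_\nu(\psi_\ell)$.

With $a^2:=\nu P\psi_\ell^2$, the characteristic function of $S_\nu(\psi_\ell)/a$ at $\omega$ is
\[
\exp\Big(\nu P\big(e^{\mathrm i\omega\psi_\ell/a}-1-\mathrm i\omega\psi_\ell/a\big)\Big).
\]
We have $|e^{\mathrm ix}-1-\mathrm ix+x^2/2|\le|x|^r$ for real $x$. By Lemma \ref{var}, the exponent therefore differs from $-\omega^2/2$ by at most
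\[
|\omega|^r\nu a^{-r}P|\psi_\ell|^r\le C|\omega|^r(\nu h^d)^{1-r/2}.
\]
This tends to $0$, because $m=O(L)$ and $nh^d/L\rar\infty$ by (\ref{band}). So $S_\nu(\psi_\ell)/a$ is asymptotically standard normal along any choice of $\ell=\ell(n)$. It follows that $\PPP(S_\nu(\psi_\ell)>u\tau\sqrt\nu)\ge c$ for all large $n$ and all $\ell$.

With probability at least $c^m\ge ce^{-\theta L}$, all $m$ copies exceed $u\tau\sqrt\nu$. Their sum then exceeds $u\tau\sqrt{nm}\ge\theta\tau\sqrt{2nL}$. $\Box$

\medskip
The variables $S_n(\psi_\ell)$ are independent, since the supports are disjoint. The process $\Pi_n$ has exactly $n$ points with probability at least $1/(e\sqrt n)$, and given this event the $S_n(\psi_\ell)$ have the joint law of the $T_n(\psi_\ell)$. By Lemma \ref{tail},
\[
\PPP\Big(\max_\ell T_n(\psi_\ell)\le\theta\tau\sqrt{2nL}\Big)\le e\sqrt n\,\big(1-ce^{-\theta L}\big)^{e^{\beta L}}\le e\sqrt n\exp\big(-ce^{(\beta-\theta)L}\big).
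\]
Since $L/\log\log n\rar\infty$, we have $e^{(\beta-\theta)L}\ge(\log n)^2$ for large $n$, and the bound is summable. Hence $\liminf_n\Lambda_n\ge\theta\tau$ almost surely. Letting $\theta\uparrow1$ and $\tau\uparrow\Delta(\GG)\|K\|_2$ along sequences gives (\ref{law}). $\Box$

\subsection{Measurability}\label{meas}

Assumption $(HK)$ does not make the class $\FF$ of Step 3 pointwise separable. For completeness, we verify that it nevertheless satisfies (\ref{conc}) in outer probability, which is all the Borel--Cantelli lemma requires.

Let $\Phi_0\subset\Phi$ be the countable class obtained from rational coefficients and the countable subclasses in $(HG)$. Let $\FF'$ consist of the functions $\psi1_{B_Q^c}$ such that
\[
\psi(y,x)=h^{-d/2}\varphi(y)K\Big(\frac{x-z}h\Big),\qquad\varphi\in\Phi_0,\quad z\in Q,\quad\lfloor\log(h^{-d})\rfloor=j,\quad P\psi^2<\sigma^2 .
\]
The last inequality is strict, so dominated convergence gives $\|T_n\|_\FF\le\|T_n\|_{\FF'}$. The class $\FF'\subset w\Psi$ has the same envelope as $\FF$, and it is indexed in a jointly measurable way by a Borel subset of $\Phi_0\times\RRR^{d+1}$. Its suprema are thus measurable for the completed laws, and both $\FF'$ and the class of its squares are Glivenko--Cantelli (van der Vaart and Wellner, 1996, Example 2.3.5 and Theorem 2.4.3).

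Keep $N$ fixed, and draw $N$ points with replacement from $X_1,\ldots,X_R$, whose empirical measure we call $P_R$. On a finite set, $\FF'$ can be replaced by a countable subclass. So, given $X_1,\ldots,X_R$, inequality (\ref{conc}) holds for the drawn points, with $P_R$ in place of $P$ and $\sup_{\FF'}P_Rf^2$ in place of $\sigma^2$. As $R\rar\infty$, the $P_R$-integrals of $f$, of $f^2$ and of the squared envelope converge almost surely to their $P$-integrals, uniformly in $f\in\FF'$. With probability tending to one the drawn indices are distinct, and given this event the drawn points have law $P^{\otimes N}$. Hence (\ref{conc}) holds for $\FF'$ under $P$ with its threshold increased by an arbitrary $\eta>0$. It remains to let $\eta\downarrow0$. $\Box$

\section{Proof of Theorem \ref{T2}}\label{PT2}

If $(HH)$ fails, there are $s\in(0,\Delta(\GG))$, $\beta\in(0,1)$ and an infinite set $\mathcal S$ of integers such that $J(s,h)<h^{-d\beta}$ whenever $n\in\mathcal S$ and $h\in[h_n,\wth_n]$. We apply the argument of Section \ref{outer} to $H\setminus H_s$ and to $H_s$ separately.

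On $H\setminus H_s$ we have $\Delta(g,z)\le s$, so that argument works with any $\sigma>s\|K\|_2$.

For $H_s$, keep only the pairs $(q,j)$ that come from some $n\in\mathcal S$ and $h\in[h_n,\wth_n]$. A maximal set of points of $H_s$ at mutual distances greater than $h$ covers $H_s$ by at most $J(s,h)$ closed cubes of side $2h$. Each of these meets at most $3^d$ cells, so at most $Ce^{\beta j}$ cells meet $H_s$. In Step 3 we may then take $\lambda=\rho\beta j$. The exceptional probabilities add up to at most $C\sum_\II e^{-(\rho-1)\beta j}<\infty$, and the leading term is multiplied by $\sqrt\beta$.

Combining the two parts, we get almost surely
\begin{equation}\label{thin}
\limsup_{n\rar\infty,\;n\in\mathcal S}\Lambda_n\le\max\big(s,\sqrt\beta\,\Delta(\GG)\big)\|K\|_2<\Delta(\GG)\|K\|_2 .
\end{equation}
This proves Theorem \ref{T2}. $\Box$

\section*{References}
{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
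\item de Acosta, A. (1983). A new proof of the Hartman--Wintner law of the iterated logarithm. \emph{Ann. Probab.} 11, 270--276.
\item Bousquet, O. (2002). A Bennett concentration inequality and its application to suprema of empirical processes. \emph{C. R. Math. Acad. Sci. Paris} 334, 495--500.
\item Deheuvels, P. and Mason, D. M. (1992). Functional laws of the iterated logarithm for the increments of empirical and quantile processes. \emph{Ann. Probab.} 20, 1248--1287.
\item Dony, J. and Einmahl, U. (2009). Uniform in bandwidth consistency of kernel regression estimators at a fixed point. \emph{High Dimensional Probability V}, IMS Collections 5, 308--325.
\item Einmahl, U. and Li, D. (2008). Characterization of LIL behavior in Banach space. \emph{Trans. Amer. Math. Soc.} 360, 6677--6693.
\item Einmahl, U. and Mason, D. M. (2000). An empirical process approach to the uniform consistency of kernel-type function estimators. \emph{J. Theoret. Probab.} 13, 1--37.
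\item Einmahl, U. and Mason, D. M. (2005). Uniform in bandwidth consistency of kernel-type function estimators. \emph{Ann. Statist.} 33, 1380--1403.
\item Gin\'e, E. and Guillou, A. (2002). Rates of strong uniform consistency for multivariate kernel density estimators. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 38, 907--921.
\item Gin\'e, E. and Koltchinskii, V. (2006). Concentration inequalities and asymptotic results for ratio type empirical processes. \emph{Ann. Probab.} 34, 1143--1216.
\item Gin\'e, E. and Nickl, R. (2016). \emph{Mathematical Foundations of Infinite-Dimensional Statistical Models}. Cambridge University Press.
\item Maillot, B. and Viallon, V. (2007). Uniform limit laws of the logarithm for nonparametric estimators of the regression function in presence of censored data. arXiv:0709.2050.
\item Mason, D. M. (2004). A uniform functional law of the logarithm for the local empirical process. \emph{Ann. Probab.} 32, 1391--1418.
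\item Portier, F. (2026). A uniform relative deviation inequality for VC-subgraph classes. arXiv:2607.11719.
\item Stute, W. (1982). A law of the logarithm for kernel density estimators. \emph{Ann. Probab.} 10, 414--422.
\item van der Vaart, A. W. and Wellner, J. A. (1996). \emph{Weak Convergence and Empirical Processes}. Springer.
\item Varron, D. (2008). A limited in bandwidth uniformity for the functional limit law of the increments of the empirical process. arXiv:0802.2636.
\item Varron, D. and Van Keilegom, I. (2012). Uniform in bandwidth exact rates for a class of kernel estimators. arXiv:1201.5507.
\end{list}}

\end{document}
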